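\documentclass[]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\H{{\mathcal H}}
\def\l{{\lambda}}
\def\a{{\alpha}}
\def\b{{\beta}}
\def\g{{\gamma}}
\def\s{{\sigma}}
\def\om{{\omega}}
\def\Om{{\Omega}}
\def\ep{{\varepsilon}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\am}{\mathrm{a}}
\newcommand{\adeg}{\wh{\deg}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pf}{\medskip\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill $\Box$\medskip}

\begin{document}

\title[Arithmetic Standard Conjectures for Large Grassmannians]
{The Arithmetic Standard Conjectures for Large Grassmannians with Arbitrary Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

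\begin{abstract}
Let $X=G(m,n)$ be a Grassmannian over $\Z$, with $m$ and $n$ large and of bounded ratio. We prove the hard Lefschetz and Hodge index conjectures of Gillet and Soul\'e in all codimensions, for every arithmetically ample hermitian line bundle on $X$. No invariance of the metric is assumed. For a metric of positive curvature, the conjectures hold exactly when the height of $X$ is positive.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\noindent
We start with the arithmetic standard conjectures. Let $X$ be a regular scheme, projective and flat over $\Z$, of relative dimension $d$. A hermitian line bundle $\ov{\mathcal L}$ on $X$ acts on the arithmetic Chow groups $\wh{CH}^*(X)_\R$ of \cite{GS1} by multiplication with $\wh L=\wh c_1(\ov{\mathcal L})$. It is {\em arithmetically ample} if $\mathcal L$ is ample, the curvature form is positive, and all horizontal subvarieties have positive height. For such a bundle and $2p\leqslant d+1$, the conjectures of Gillet and Soul\'e \cite{GS2}, in the form given in \cite[Section 5.3]{So}, are the following.

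\medskip
\noindent
(HL) The map $\wh L^{d+1-2p}:\wh{CH}^p(X)_\R\to\wh{CH}^{d+1-p}(X)_\R$ is bijective.

\smallskip
\noindent
(HI) If $0\neq y\in\wh{CH}^p(X)_\R$ and $\wh L^{d+2-2p}y=0$, then $(-1)^p\,\adeg(y^2\wh L^{d+1-2p})>0$.

\medskip
Our aim is to prove both statements, for all $p$ and all $\ov{\mathcal L}$, on the Grassmannian $G(m,n)$ of $m$-planes in $(m+n)$-space, provided that $m$ and $n$ are large and of bounded ratio. This covers $G(m,m)$ for all large $m$, and a set of pairs $(m,n)$ of density one. Of all the height conditions in the definition of ampleness, only the one for $X$ itself is needed.

Moriwaki \cite{Mo} proved (HI) for $p=1$ on every arithmetic variety, and K\"unnemann \cite{Ku} treated projective space. On cellular varieties the conjectures hold after the metric is multiplied by a sufficiently small constant \cite{KM}, \cite{Ta}. As Takeda points out in \cite{Ta}, the difficulty is to compare this constant with the one that makes the bundle arithmetically ample. K\"unnemann and Tamvakis \cite{KT} computed the Hodge star operator on Schubert forms with these conjectures in view. Their formula was used by Kresch and Tamvakis \cite{KrT} to settle the case of $G(2,n)$ with its standard metric, which is the earlier result closest to ours.

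To each primitive class $\a$ we attach a real number $\b(\a)$, where $\b(1)$ is the normalized height of $X$. The conjectures say that all these numbers are positive. We prove that $\b(1)$ is the smallest of them. A convexity argument shows that the differences $\b(\a)-\b(1)$ are least for the standard metric. For that metric $\b(\a)$ is an average of sums of reciprocal hook lengths, and the formula of \cite{KT} turns it into a constant minus the energy of $m$ repelling fermions on the sphere $S^2$. The class $1$ corresponds to particles which fill a spherical cap. The inequality we need is thus a quantum form of the Riesz rearrangement inequality. It does not follow from the classical one, because in low codimension the gap is much smaller than the error of the classical approximation.

The main theorem is stated in Section \ref{mt}. Section \ref{var} contains the reduction to the standard metric, and Section \ref{hooks} an exact formula for that metric. These three sections apply to all $m$ and $n$. The estimates for large Grassmannians occupy Section \ref{est}, and the proof is completed in Section \ref{proofsec}. In the last section we work out an example and say which cases our argument leaves open.

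\section{Statement of the Main Theorem}
\label{mt}
From now on $X=G(m,n)$ over $\Z$, and
\[
N=m+n,\qquad M=N-1,\qquad d=mn.
\]
We call a metric on a line bundle {\em positive} if it is smooth, invariant under complex conjugation, and its first Chern form $\om$ is K\"ahler. Every ample bundle is a positive power of the Pl\"ucker bundle $\mathcal O(1)$, and taking powers does not affect (HL) or (HI). So we may assume that $\mathcal L=\mathcal O(1)$.

We identify $H^p=CH^p(X)_\R$ with the real $\om$-harmonic $(p,p)$-forms, and write $L$ for multiplication by $\om$. Let $CH^p(\ov X)_\R\subset\wh{CH}^p(X)_\R$ be the Arakelov subgroup, consisting of the classes $y$ whose curvature form $\om(y)$ is harmonic. By a theorem of K\"unnemann \cite{Ku}, each of (HL) and (HI) is equivalent to the same statement for these subgroups; see also \cite[Section 0]{KrT}. As $X$ is cellular, the sequence
\[
0\longrightarrow H^{p-1}\stackrel{\am}{\longrightarrow}CH^p(\ov X)_\R\longrightarrow H^p\longrightarrow0
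\]
is exact \cite{KM}. We use the rules $y\cdot\am(\eta)=\am(\om(y)\eta)$ and $\adeg\,\am(\eta)=\frac12\int\eta$.

Put $r=d+1-2p$. Let $\a\in H^p$ be a nonzero primitive class, so that $2p\leqslant d$ and $L^r\a=0$. Choose a lift $\wh\a\in CH^p(\ov X)_\R$ and set
\[
q(\a)=(-1)^p\!\int\a^2\om^{r-1}>0,\qquad
B(\a)=(-1)^p\,\adeg(\wh\a^2\wh L^r),\qquad
\b(\a)=\frac{B(\a)}{r\,q(\a)}.
\]
These numbers do not depend on the lift. We put $B(0)=0$. Note that $\b(1)$ is the height $\adeg(\wh L^{d+1})$ divided by $(d+1)\deg X$.

\begin{thm}
\label{mainthm}
For every $\delta>0$ there is an $N_0$ with the following property. Suppose that $N\geqslant N_0$ and $\min(m,n)\geqslant\delta N$, and give $\mathcal O(1)$ any positive metric. Then every nonzero primitive class $\a\in H^p$ satisfies
\begin{equation}
\label{mainineq}
\b(\a)\geqslant\b(1)+\frac{\delta^2\,p\log N}{16N}.
\end{equation}
Statements {\em (HL)} and {\em (HI)} hold for all $p$ if and only if $\adeg(\wh L^{d+1})>0$. In particular, they hold for every arithmetically ample hermitian line bundle on $G(m,n)$.
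\end{thm}

The link between $\b$ and the conjectures is the next proposition. It extends \cite[Corollary 1]{KrT}, where it is assumed that primitive classes do not occur in two consecutive codimensions.

\begin{prop}
\label{crit}
Statements {\em (HL)} and {\em (HI)} hold for all $p$ if and only if $\b(\a)>0$ for every nonzero primitive class $\a$.
\end{prop}

\pf Let $2p\leqslant d+1$. The map $L^{r+1}:H^{p-1}\to H^{d+1-p}$ is bijective. Hence every class in $H^p$ which is killed by $L^{r+1}$ has a unique lift $y$ killed by $\wh L^{r+1}$. Such a class is $\a_0+L\a_1$ with $\a_i\in H^{p-i}$ primitive, where $\a_0=0$ if $r=0$. Choose the lift $\wh\a_0$ killed by $\wh L^{r+1}$, and write $y=\wh\a_0+\wh L\wh\a_1+\am(\eta)$. Multiplying $\wh L^{r+1}y=0$ by $\wh\a_1$ gives
\[
\adeg(\wh\a_1^2\wh L^{r+2})+\tfrac12\int\a_1\eta\,\om^{r+1}=0.
\]
Expanding the square of $y$, we then find
\[
(-1)^p\,\adeg(y^2\wh L^r)=B(\a_0)+B(\a_1).
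\]
So (HI) for all $p$ is equivalent to the positivity of $\b$. Finally, (HI) implies that $\wh L^r$ is injective on $CH^p(\ov X)_\R$, and its source and target have the same dimension.\eop

\section{Variation of the Metric}
\label{var}
The {\em standard metric} $\|\cdot\|_0$ on $\mathcal O(1)$ is the one induced by the usual hermitian form on $\C^N$. A subscript $0$ will refer to this metric.

\begin{prop}
\label{convex}
For every positive metric and every nonzero primitive class $\a$,
\[
\b(\a)-\b(1)\geqslant\b_0(\a)-\b_0(1).
\]
\end{prop}

The proof uses convexity along geodesics in the space of K\"ahler metrics, as in the work of Donaldson \cite{D} and Chen \cite{C}. The convexity of $\b(\a)$ is analogous to the semipositivity of the curvature of the height pairing \cite{Ha}.

\pf Write the metric as $\|\cdot\|^2=e^{-\phi}\|\cdot\|_0^2$. Then $\wh L=\wh L_0+\am(\phi)$ and $\om=\om_0+\dd\dd^c\phi$, where $\dd^c=\frac{i}{4\pi}(\ov\partial-\partial)$. Fix $\ep>0$. By \cite{C} there is a unique smooth path $\phi_t$, $0\leqslant t\leqslant1$, from $0$ to $\phi$ such that $\om_t=\om_0+\dd\dd^c\phi_t$ is K\"ahler and $f=\dot\phi_t$ satisfies
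\[
\dot f\,\om_t^d-d\cdot\dd f\wedge\dd^cf\wedge\om_t^{d-1}=\ep\,\om_0^d.
\]
By uniqueness, $\phi_t$ is invariant under conjugation. Define a vector field $w$ by $\iota_w\om_t=-\dd^cf$, and let $\nabla=\partial_t+\mathrm{Lie}_w$. Then $\nabla\om_t=0$, and the equation reads $(\nabla f)\,\om_t^d=\ep\,\om_0^d$.

The $\om_t$-harmonic representative of $\a$ is $\a_t=\a_0+\dd\dd^c\eta_t$, with $\eta_t$ smooth in $t$, and $\wh\a_0+\am(\eta_t)$ is an Arakelov lift for $\om_t$. The form $\a_t$ is pointwise primitive, that is, $\a_t\om_t^r=0$. So $\dot\eta_t$ does not contribute to the derivative of $B_t(\a)$. Omitting the index $t$ on forms, we get
\begin{align}
\label{first}
2q(\a)\,\dot\b_t(\a)&=(-1)^p\int f\,\a^2\om^{r-1},\\
\label{second}
2q(\a)\,\ddot\b_t(\a)&=(-1)^p\int(\nabla f)\,\a^2\om^{r-1}+2(-1)^p\int f\,(\nabla\a)\,\a\,\om^{r-1}.
\end{align}
For $\a=1$ this gives $\ddot\b_t(1)=\ep/2$.

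We claim that $\ddot\b_t(\a)\geqslant0$ for $p\geqslant1$. The first term in (\ref{second}) is nonnegative by the pointwise Hodge--Riemann relations. For the second, note that
\[
\nabla\a=\dd(\iota_w\a+\dd^c\dot\eta)
\]
is exact. It is also primitive, since $(\nabla\a)\,\om^r=\nabla(\a\,\om^r)=0$. Let $\xi=\dd^*\mathcal G\,\nabla\a$, where $\mathcal G$ is the Green operator, so that $\dd\xi=\nabla\a$. The adjoint $\Lambda$ of $L$ commutes with $\dd^*$ and $\mathcal G$, hence $\xi$ is primitive. Since $(\dd^c)^*$ is a multiple of $[\Lambda,\dd]$, we have $(\dd^c)^*\xi=0$. Moreover $\xi$ is orthogonal to the closed form $\xi-\iota_w\a-\dd^c\dot\eta$. Therefore
\[
\langle\xi,\iota_w\a\rangle=\|\xi\|^2.
\]
Let $w=w'+w''$ be the decomposition into types $(1,0)$ and $(0,1)$, and put $z=4\pi i(w'-w'')$. Then $\dd f=\iota_z\om$, and contracting $\a\,\om^r=0$ with $z$ gives $r\,\dd f\wedge\a\,\om^{r-1}=-\iota_z\a\wedge\om^r$. By Stokes' theorem,
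\[
\int f\,\dd\xi\wedge\a\,\om^{r-1}=-\frac{4\pi i}{r}\int\xi\wedge(\iota_{w'}\a-\iota_{w''}\a)\wedge\om^r.
\]
The forms $\iota_{w'}\a$ and $\iota_{w''}\a$ are primitive, of types $(p-1,p)$ and $(p,p-1)$. By the Hodge--Riemann relations in degree $2p-1$, the right side equals
\[
(-1)^p\,4\pi(r-1)!\,\langle\xi,\iota_w\a\rangle=(-1)^p\,4\pi(r-1)!\,\|\xi\|^2.
\]
This proves the claim.

At $t=0$ the harmonic forms are $U(N)$-invariant, so $\a_0^2\om_0^{r-1}$ is a constant multiple of $\om_0^d$. By (\ref{first}), the derivative of $\b_t(\a)-\b_t(1)$ vanishes at $t=0$. Its second derivative is at least $-\ep/2$. Letting $\ep\to0$ finishes the proof.\eop

\section{Hook Lengths and the Standard Metric}
\label{hooks}
In this section the metric is the standard one. We use the notation of \cite{KT}. For a partition $\l\subset(n^m)$, the Schubert variety $X_\l$ has codimension $|\l|$ and harmonic form $\Om_\l$. The complementary diagram is $\l'$, the hook length of a box $x$ is $h_x$, and $h_\l=\prod_{x\in\l}h_x$. Define an operator $u$ on $H^*$ by
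\[
u\,\Om_\l=\Bigl(\sum_{x\in\l'}\frac1{h_x}\Bigr)\Om_\l.
\]

\begin{prop}
\label{hookprop}
For every nonzero primitive class $\a\in H^p$,
\[
\b_0(\a)=\frac1{2r}\sum_{k=0}^{r-1}\frac{\langle uL^k\a,L^k\a\rangle}{\|L^k\a\|^2}.
\]
\end{prop}

\pf Let $s_\l$ be the Pl\"ucker coordinate which is a unit on the open cell of $X_\l$. We first show that
\begin{equation}
\label{cfun}
\int_{X_\l}\|s_\l\|^{2s}\,\Om_{\l'}=\prod_{x\in\l'}\frac{h_x}{h_x+s}\qquad(s>-1).
\end{equation}
Integrals of this kind go back to Kostant \cite{Ko}; see also Lu \cite{Lu}.

Let $o$ be the span of the first $m$ basis vectors of $\C^N$. The cell is $w\mathcal N o$. Here $w$ is a permutation which increases on $[1,m]$ and on $[m+1,N]$, and $\mathcal N$ is the unipotent group whose Lie algebra $\mathfrak n$ is spanned by the matrix units $E_{ji}$ with $i\leqslant m<j$ and $w(i)>w(j)$. These pairs $(i,j)$ correspond to the boxes $x\in\l'$, and $h_x=w(i)-w(j)$. The subspace $\mathfrak n\subset T_oX$ is stable under upper triangular matrices.

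Write $g\in\mathcal N$ as $g=ktg'$, with $k$ unitary, $t$ positive diagonal and $g'$ upper unitriangular. The tangent space of the cell at $wgo$ is the unitary translate $wk\,\mathfrak n$. So $\Om_{\l'}$ restricts to a constant multiple of the Riemannian volume form. The density of the latter with respect to Haar measure on $\mathcal N$ is
\[
\prod_{(i,j)}(t_j/t_i)^2=t^{-2(\varrho-w^{-1}\varrho)},
\]
where $\varrho$ is half the sum of the positive roots. Also $\|s_\l\|=(t_1\cdots t_m)^{-1}$. The Gindikin--Karpelevich formula \cite[Chapter IV, Section 6]{He} states that
\[
\int_{\mathcal N}t^{-2(\varrho+\mu)}\,dg=\mathrm{const}\cdot\prod_{(i,j)}(\mu_i-\mu_j)^{-1}
\]
when all the factors are positive. Taking $\mu=-w^{-1}\varrho+s(1^m,0^n)$, and normalizing at $s=0$, we obtain (\ref{cfun}).

The form $\Om_\nu$ is the average of the unitary translates of $X_\nu$, so it is semipositive. If $|\nu|=|\l'|$ and $\nu\neq\l'$, its integral over $X_\l$ is zero, and hence it vanishes on $X_\l$. Together with the derivative of (\ref{cfun}) at $s=0$, this shows that the harmonic projection of the current $-\log\|s_\l\|^2\delta_{X_\l}$ is $u\,\Om_\l$.

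Lift $\Om_\l$ to the Arakelov class $\wh X_\l$ of the Schubert scheme, using a Green current with zero harmonic projection. The divisor of $s_\l$ on this scheme is the sum of the $X_\nu$ with $\nu\supset\l$ and $|\nu|=|\l|+1$. Since $L$ commutes with harmonic projection,
\[
\wh L\,\wh X_\l=\sum_\nu\wh X_\nu+\am(u\,\Om_\l).
\]
Iterating as in \cite[Section 1]{KrT}, we get
\[
B(\a)=\frac{(-1)^p}2\sum_{k=0}^{r-1}\int L^{r-1-k}\a\wedge uL^k\a.
\]
By Weil's formula, $*L^k\a$ is a multiple of $L^{r-1-k}\a$. Hence for $y\in H^{p+k}$,
\[
(-1)^p\int L^{r-1-k}\a\wedge y=q(\a)\,\frac{\langle y,L^k\a\rangle}{\|L^k\a\|^2},
\]
where the constant is found by taking $y=L^k\a$. The proposition follows.\eop

Let $V=\Sym^M\C^2$, with its orthonormal weight basis $e_0,\ldots,e_M$. To $\l$ we attach the set
\[
I(\l)=\{\l_i+m-i\ :\ 1\leqslant i\leqslant m\}\subset\{0,\ldots,M\}.
\]
By \cite[Theorem 1]{KT} the Schubert forms are orthogonal, with $\|\Om_\l\|^2=h_\l/h_{\l'}$. By \cite[Proposition 2]{KT}, replacing $j$ by $j+1$ in $I(\l)$ multiplies this number by $(j+1)(M-j)$. So the map $\Om_\l/\|\Om_\l\|\mapsto\bigwedge_{j\in I(\l)}e_j$ is an isometry
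\[
H^*\otimes\C\cong\wedge^mV,
\]
under which $L$ becomes the raising operator of $\mathfrak{sl}_2$. In this way $SU(2)$ acts unitarily on $H^*\otimes\C$. A primitive class in $H^p$ generates an irreducible representation of spin $d/2-p$.

For an operator $F$ we write $\langle F\rangle_\a=\langle F\a,\a\rangle/\|\a\|^2$, and $\ov F$ for the average of $F$ over $SU(2)$. If $T$ acts on $V$, let $\wt T$ be the induced derivation of $\wedge^mV$. By Schur's lemma, the average of $\wt T$ is a scalar.

For $a+b=M$, embed $V$ isometrically and equivariantly in $\Sym^a\C^2\otimes\Sym^b\C^2$. Exchange the two factors $\Sym^a\C^2$ in the tensor square, and let $\tau_a$ be the compression of this operator to $V\otimes V$. It commutes with $SU(2)$. The operator $\tau_M$ is the flip, and $\tau_b=\tau_M\tau_a$, so $\tau_b=-\tau_a$ on $\wedge^2V$. Define
\[
S_a=\sum_{i\neq j}\tau_a^{(ij)}\quad\text{on }\wedge^mV\subset V^{\otimes m},\qquad
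D_a(\a)=\langle S_a\rangle_1-\langle S_a\rangle_\a,
\]
where $\tau_a^{(ij)}$ acts on the $i$th and $j$th factors. We call the $S_a$ {\em exchange operators}. The underlying partial traces are those of Lieb and Solovej \cite{LS}. Put $\g_k=4^{-k}\binom{2k}k$ and $\H_k=1+\frac12+\cdots+\frac1k$.

\begin{prop}
\label{expand}
For every nonzero primitive class $\a$,
\[
\b_0(\a)-\b_0(1)=\frac1{(4N-2)\g_M}\sum_{\substack{a+b=M\\ 1\leqslant a<b}}\g_a\g_b\,(\H_{2b}-\H_{2a})\,D_a(\a).
\]
\end{prop}

\pf Proposition \ref{hookprop} and Schur's lemma give $2\b_0(\a)=\langle\ov u\rangle_\a$. Let $n_j$ be the diagonal operator with eigenvalue $1$ if $j\in I(\l)$, and $0$ otherwise. Then
\[
u=\sum_{j<l}\frac{n_j(1-n_l)}{l-j}=\wt T-\frac12\sum_{i\neq j}Y^{(ij)}
\]
for a diagonal operator $T$. Here $Y$ multiplies $e_j\otimes e_l$ by $1/|j-l|$ if $j\neq l$, and by $0$ if $j=l$. It therefore suffices to prove that
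\begin{equation}
\label{Ybar}
\ov Y=\frac2{(2M+1)\g_M}\sum_{0\leqslant a<b}\g_a\g_b\,(\H_{2b}-\H_{2a})\,\tau_a\qquad\text{on }\wedge^2V.
\end{equation}
(The term $a=0$ is a scalar.)

An invariant operator $F$ on $V\otimes V$ is determined by its {\em symbol} $\langle F\rangle_{z^M\otimes z'^M}$, where $z,z'\in\C^2$ are unit vectors. This is a polynomial in $\rho=|\langle z,z'\rangle|^2$, and the symbol of $\tau_a$ is $\rho^a$. In terms of Legendre polynomials,
\[
\rho^M=\sum_{\ell=0}^M(2\ell+1)\,g_\ell\,P_\ell(2\rho-1),\qquad g_\ell=\frac{M!^2}{(M-\ell)!\,(M+\ell+1)!}.
\]
Let $g=\mathrm{diag}(e^{i\theta},e^{-i\theta})$. The expectation of $\tau_M(g\otimes g^{-1})$ in $z^M\otimes z'^M$ is $|\langle gz,z'\rangle|^{2M}$. Averaging over the conjugacy class of $g$ multiplies spherical harmonics of degree $\ell$ by $(2\ell+1)^{-1}\sum_{|k|\leqslant\ell}e^{2ik\theta}$. On the other hand, $g\otimes g^{-1}$ multiplies $e_j\otimes e_l$ by $e^{2i(l-j)\theta}$. By Fourier expansion in $\theta$, the symbol of $\tau_M\ov Y$ is
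\[
2\sum_\ell g_\ell\,\H_\ell\,P_\ell(2\rho-1).
\]

Write $(x)_k$ for the rising factorial. We have
\begin{equation}
\label{dixon}
\sum_\ell g_\ell\frac{(1-s)_\ell}{(1+s)_\ell}P_\ell(2\rho-1)
=\frac{M!^2}{(1+s)_M(\frac32)_M}\sum_{a+b=M}\frac{(1-s)_a(\frac12)_a(\frac12+s)_b}{a!^2\,b!}\rho^a.
\end{equation}
Indeed, the coefficient of $\rho^a$ in $P_\ell(2\rho-1)$ is $(-1)^{\ell-a}(\ell+a)!/((\ell-a)!\,a!^2)$. So the coefficient of $\rho^a$ on the left is its term $\ell=a$ times
\[
{}_3F_2(2a+1,\,-b,\,a+1-s;\ M+a+2,\,a+1+s;\ 1)=\frac{(2a+2)_b(\frac12+s)_b}{(a+\frac32)_b(a+1+s)_b},
\]
where the series is summed by Dixon's theorem \cite[Section 3.1]{B}.

Differentiate (\ref{dixon}) at $s=0$, and use that $\tau_M=-1$ on $\wedge^2V$. On that space we find
\[
\ov Y=\frac1{(2M+1)\g_M}\sum_{a+b=M}\g_a\g_b\,(2\H_{2b}-\H_a-\H_b-\H_M)\,\tau_a.
\]
Since $\tau_b=-\tau_a$, the terms symmetric in $a$ and $b$ cancel, and (\ref{Ybar}) remains.\eop

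The first term in Proposition \ref{expand} can be evaluated. Let $J$ denote the vector of spin operators. Then $\tau_1=\frac12+2M^{-2}J^{(1)}\!\cdot J^{(2)}$, so $S_1-2M^{-2}J\cdot J$ is a scalar. Hence
\begin{equation}
\label{D1}
D_1(\a)=\frac{2p\,(d+1-p)}{M^2}\geqslant\frac{pd}{M^2}.
\end{equation}
We will show that for large Grassmannians the other terms cannot cancel this one.

\section{Estimates for the Exchange Operators}
\label{est}
Fix a unit vector $\a\in H^p$ with $p\geqslant1$, which need not be primitive. We write $\langle F\rangle=\langle F\rangle_\a$ and $D_a=D_a(\a)$.

Let $n=(n_j)$ be the vector of occupation numbers, $n^0$ its value for the empty partition, and $\nu=n-n^0$. On a partition $\l$ of weight $p$ we have
\begin{equation}
\label{nu}
\sum_j\nu_j=0,\qquad\sum_j|\nu_j|\leqslant2\sqrt p,\qquad\sum_j|j-m|\,|\nu_j|=p.
\end{equation}
The boxes $x\in\l$ correspond to the pairs $j<l$ with $n_j=0$ and $n_l=1$, and $h_x=l-j$. We call such a pair a {\em hook}. Let $i_x$ be $m-1$ plus the content of $x$. Then $j\leqslant i_x<l$, and for any function $\psi$,
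\begin{equation}
\label{boxes}
\psi\cdot\nu=\sum_j\psi(j)\,\nu_j=\sum_{x\in\l}\bigl(\psi(i_x+1)-\psi(i_x)\bigr).
\end{equation}

Let $\cc_j^*$ be exterior multiplication by $e_j$, and $\cc_j$ its adjoint. For real functions $e$ and $f$ on $\{0,\ldots,M\}$, put
\[
A_k(e)=\sum_je(j)\,\cc_j^*\cc_{j+k},\qquad A_k^f=\sum_jf(j)f(j+k)\,\cc_j^*\cc_{j+k}.
\]
For $k\geqslant1$ these operators remove rim hooks of length $k$, with signs and weights. For constant $f$, part (a) of the next lemma is Kronig's identity, familiar from the Luttinger model \cite{ML}.

\begin{lemma}
\label{kronig}
{\em (a)} We have $\displaystyle\sum_{k\geqslant1}(A_k^f)^*A_k^f=\sum_{j<l}f(j)^2f(l)^2\,(1-n_j)\,n_l$.

\noindent
{\em (b)} For $k\geqslant1$ and any finite family of functions $e_\s$,
\[
\sum_\s\|A_k(e_\s)\,\a\|^2\leqslant3p\,\max_j\sum_\s e_\s(j)^2,
\]
where the maximum is over the $j$ with $m-p\leqslant j<j+k\leqslant m+p$.
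\end{lemma}

\pf (a) In $\sum_{k\in\Z}(A_k^f)^*A_k^f$, move the creation operators to the left. The coefficient of the quartic term $\cc_i^*\cc_{i'}^*\cc_l\cc_{l'}$ is symmetric in $i$ and $i'$, so these terms cancel. The sum is therefore $\sum_{j,l}f(j)^2f(l)^2n_l$. Now use $A_{-k}^f=(A_k^f)^*$, together with $A_0^f=\sum_jf(j)^2n_j$ and
\[
[A_k^f,(A_k^f)^*]=\sum_jf(j)^2f(j+k)^2(n_j-n_{j+k}).
\]

(b) The hooks of length $k$ correspond to the corners of the $k$ partitions in the $k$-quotient, whose total weight is at most $p/k$ \cite[Example I.1.8]{M}. A partition with $c$ corners has weight at least $c^2/2$. So a partition of weight at most $p$ has at most $\min(\sqrt{2p},p/k)$ hooks of length $k$. The number of ways to add a rim hook of length $k$ exceeds the number of ways to remove one by at most $k$. The Cauchy--Schwarz inequality now gives the bound with the factor $(\sqrt{2p}+k)\min(\sqrt{2p},p/k)\leqslant3p$. Both ends of a hook lie within $p$ of $m$.\eop

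Let $a+b=M$. The embedding of $V$ sends $e_j$ to $\sum_s\sqrt{\pi_j(s)}\,e_s\otimes e_{j-s}$, where
\[
\pi_j(s)=\binom as\binom b{j-s}\Big/\binom Mj
\]
is the hypergeometric distribution. Define
\[
K_a(j,l)=\sum_s\pi_j(s)\pi_l(s),\qquad\chi_a(l)=\sum_j\mathrm{sgn}(l-j)\,K_a(j,l).
\]
The matrix $K_a$ is positive semidefinite, with nonnegative entries and row sums $N/(a+1)$. Interchanging $a$ and $b$ gives $K_b(j,j+k)=\sum_s\pi_j(s)\pi_{j+k}(s+k)$. Finally, put
\begin{gather*}
\phi_{s,k}(j)=\sqrt{\pi_j(s)\pi_{j+k}(s+k)},\qquad\psi_a=\chi_a-\chi_b,\\
Q_a=\sum_{k\geqslant1}\sum_s\|A_k(\phi_{s,k})\,\a\|^2,\qquad
\Gamma_a=\sum_{j<l}K_a(j,l)\,\langle(1-n_j)\,n_l\rangle.
\end{gather*}

\begin{lemma}
\label{ident}
For $a+b=M$ we have
\begin{align}
\label{D}
-D_a&=2Q_a+\langle\,2\nu^tK_an^0+\nu^tK_a\nu-\chi_b\cdot\nu\,\rangle,\\
\label{Dhook}
D_a&=2(\Gamma_a-Q_a)-\langle\psi_a\cdot\nu\rangle,\\
\label{sumrule}
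\psi_a(l+1)-\psi_a(l)&=2K_a(l,l+1)-2K_b(l,l+1).
\end{align}
\end{lemma}

\pf Let $T_{ss'}$ be the compression to $V$ of $E_{ss'}\otimes1$, where $E_{ss'}$ is a matrix unit on $\Sym^a\C^2$. Then $\tau_a=\sum T_{ss'}^*\otimes T_{ss'}$, and $\sum T_{ss'}^*T_{ss'}$ is a scalar by Schur's lemma. So $S_a$ differs by a scalar from $\sum\wt T_{ss'}^{\,*}\wt T_{ss'}$, and $\wt T_{s,s+k}=A_k(\phi_{s,k})$.

The terms $s=s'$ sum to $n^tK_an$. The others come in pairs $A^*A+AA^*=2A^*A+[A,A^*]$, with $A=A_k(\phi_{s,k})$ and $k\geqslant1$. The commutators sum to $\sum_{j<l}K_b(j,l)(n_j-n_l)=-\chi_b\cdot n$. Since every such $A$ kills the class $1$, we obtain (\ref{D}). Equation (\ref{Dhook}) follows from it and the identity
\[
2\sum_{j<l}K_a(j,l)(1-n_j)n_l+n^tK_an=\chi_a\cdot n+\frac{mN}{a+1}.
\]
For (\ref{sumrule}), apply (\ref{Dhook}) with $m=l+1$ to a unit vector proportional to $\om=L\cdot1$. There $D_a=0$, because $S_a$ commutes with $SU(2)$. Also $\Gamma_a=K_a(l,l+1)$ and $Q_a=K_b(l,l+1)$.\eop

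For the rest of the section we assume that $\min(m,n)\geqslant\delta N$, that $N$ is large in terms of $\delta$, and that $1\leqslant a<b$. The letter $C$ denotes constants which depend only on $\delta$.

Suppose that $\delta/2\leqslant j/N\leqslant1-\delta/2$. The distribution $\pi_j$ is that of a sum of independent Bernoulli variables \cite{VM}, and its variance $v$ is at least $a/C$. Its characteristic function is thus bounded by $e^{-v(1-\cos t)}$, and Fourier inversion gives
\begin{equation}
\label{llt}
\pi_j(s)\leqslant Ca^{-1/2},\qquad|\pi_j(s+1)-\pi_j(s)|\leqslant C/a.
\end{equation}
By (\ref{sumrule}) and (\ref{llt}), $|\psi_a(j)-\psi_a(m)|\leqslant C|j-m|/a$ in this range of $j$. The same bound holds for all other $j$, because $|\psi_a|\leqslant2N/a$. So (\ref{nu}) yields
\begin{equation}
\label{curv}
|\langle\psi_a\cdot\nu\rangle|\leqslant Cp/a.
\end{equation}

\begin{prop}
\label{large}
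We have $D_a\geqslant-C(\sqrt p+p/a)$.
\end{prop}

\pf Use $D_a=-D_b$, and apply (\ref{D}) with $a$ and $b$ interchanged. Dropping two nonnegative terms, we get
\[
D_a\geqslant\langle\,2\nu^tK_bn^0-\chi_b\cdot\nu-\psi_a\cdot\nu\,\rangle.
\]
The row sums of $K_b$ are at most $2$. By (\ref{nu}), the first two terms contribute at least $-12\sqrt p$. The last one is covered by (\ref{curv}).\eop

For small $p$ a finer bound is needed. We obtain it by approximating the operators $A_k(\phi_{s,k})$ by operators of the form $A_k^f$, for which Lemma \ref{kronig}(a) is exact.

\begin{prop}
\label{small}
If $p\leqslant N/\log N$, then $D_a\geqslant-Cp\,a^{-2/3}$.
\end{prop}

\pf By Proposition \ref{large} we may assume that $a$ is large in terms of $\delta$. By (\ref{Dhook}) and (\ref{curv}), it suffices to show that $Q_a\leqslant\Gamma_a+Cp\,a^{-2/3}$. Only indices within $p$ of $m$ occur, so (\ref{llt}) applies to all of them. In particular $\Gamma_a\leqslant Cp\,a^{-1/2}$. Put
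\[
\theta=a/M\leqslant\tfrac12,\qquad T=\sqrt a\,\log a,\qquad\ep=a^{-1/2}\log^3a.
\]
Hoeffding's inequality \cite{Ho} states that
\begin{equation}
\label{hoeff}
\sum_{|s-\theta j|\geqslant t}\pi_j(s)\leqslant2e^{-2t^2/a}.
\end{equation}
One of $|s-\theta j|$ and $|s+k-\theta(j+k)|$ is at least $k/4$, so $\sum_s\phi_{s,k}(j)^2\leqslant4e^{-k^2/8a}$. Also $\phi_{s,k}=0$ for $k>a$. By Lemma \ref{kronig}(b), the terms with $k>T$ contribute at most $Cp/a$ to $Q_a$.

Now let $k\leqslant T$. Set $t=\lfloor k/2\rfloor$, $t'=k-t$, $\s=s+t$ and $f_\s(j)=\sqrt{\pi_j(\s)}$. For $c\in\{a,b\}$ and real $y$, define $F_c(y)=\log\binom cy$ by means of the Gamma function, and let
\[
\Delta_c(y)=F_c(y-t)+F_c(y+t')-2F_c(y).
\]
Whenever the binomial coefficients involved are nonzero, the definition of $\pi_j$ gives
\begin{equation}
\label{ratio}
\phi_{s,k}(j)=f_\s(j)f_\s(j+k)\,\exp\tfrac12\bigl(\Delta_a(\s)-\Delta_b(j-s)\bigr).
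\end{equation}
For $\delta/4\leqslant z\leqslant1-\delta/4$, Stirling's and Taylor's formulas show that
\begin{align}
\label{st1}
\Delta_c(zc)&=(t'-t)\log\frac{1-z}z-\frac{t^2+t'^2}{2cz(1-z)}+O(\ep),\\
\label{st2}
\Delta_b'(zb)&=O\Bigl(\frac1b+\frac{k^2}{b^2}\Bigr)=O\Bigl(\frac{\log^2a}N\Bigr).
\end{align}
Define constants, independent of $j$, by
\[
\zeta_{\s,k}=\exp\tfrac12\bigl(\Delta_a(\s)-\Delta_b(\s b/a)\bigr)\quad\text{if }\ \delta/4\leqslant\s/a\leqslant1-\delta/4,
\]
and by $\zeta_{\s,k}=0$ otherwise. Since $a<b$, equation (\ref{st1}) shows that $\zeta_{\s,k}\leqslant1+C\ep$. Consider the error
\[
e_{\s,k}(j)=\phi_{s,k}(j)-\zeta_{\s,k}\,f_\s(j)f_\s(j+k).
\]

If $|\s-\theta j|\leqslant2T$, then $\s/a$ and $(j-s)/b$ both lie in $[\delta/4,1-\delta/4]$, and
\[
|j-s-\s b/a|=|j+t-\s/\theta|\leqslant3T/\theta=3Ma^{-1/2}\log a.
\]
By (\ref{ratio}) and (\ref{st2}), we get $|e_{\s,k}(j)|\leqslant C\ep\,\phi_{s,k}(j)$. The remaining values of $\s$ contribute at most $Ce^{-2\log^2a}$ to $\sum_\s e_{\s,k}(j)^2$, by (\ref{hoeff}). As $\sum_s\phi_{s,k}(j)^2\leqslant Ca^{-1/2}$, we conclude that
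\[
\sum_\s e_{\s,k}(j)^2\leqslant C\ep^2a^{-1/2}.
\]
Lemma \ref{kronig}(b), summed over $k\leqslant T$, bounds the total squared norm of the vectors $A_k(e_{\s,k})\a$ by $Cp\,\ep^2\log a$. Lemma \ref{kronig}(a) gives
\[
\sum_\s\sum_{k\geqslant1}\|A_k^{f_\s}\a\|^2=\Gamma_a.
\]
By the triangle inequality,
\[
\sqrt{Q_a}\leqslant(1+C\ep)\sqrt{\Gamma_a}+C\ep\sqrt{p\log a}.
\]
Squaring, we obtain $Q_a\leqslant\Gamma_a+Cp\,a^{-3/4}\log^4a$, which is enough.\eop

It remains to treat bounded $a$. Here we use the rearrangement inequality of Baernstein and Taylor \cite{BT}. It states that among subsets $E\subset S^2$ of given measure, a spherical cap maximizes $\int_E\int_EF$, for any nonnegative decreasing function $F$ of the distance.

\begin{prop}
\label{fixed}
Fix $a\geqslant1$ and $\eta>0$. If $N$ is large in terms of $a$, $\eta$ and $\delta$, then $D_a\geqslant-\eta p$ for all $p\geqslant1$ and all $\a$.
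\end{prop}

\pf We show that $\liminf D_a/p\geqslant0$ along any sequence with $N\to\infty$. Passing to a subsequence, we may assume that $y=m/N$ and $p/N^2$ converge. In this proof constants may depend on $a$. The number $\pi_j(s)$ is a polynomial in $j/N$, whose coefficients differ by $O(1/N)$ from those of
\[
\bb_{a,s}(z)=\binom asz^s(1-z)^{a-s}.
\]

\smallskip
\noindent
(i) {\em Suppose that $p/N^2\to0$.} We estimate the four terms in (\ref{D}). Fix a small $\ep>0$, and let $p_\ep$ be the diagonal operator which counts the hooks with both ends within $\ep N$ of $m$. Put $\kappa_k=\sum_s\bb_{a,s}(y)\bb_{a,s+k}(y)$. This sequence is a convolution of two log-concave sequences, and it is symmetric in $k$. Hence $\kappa_k\leqslant\kappa_1$ for $k\geqslant1$.

By (\ref{nu}), $\sum_j\pi_j(s)\nu_j=O(p/N)$. So $\nu^tK_a\nu=O(p^2/N^2)=o(p)$. Next,
\[
\chi_b(l)=\sum_{k=1}^a\sum_s\bigl(\pi_{l-k}(s)\pi_l(s+k)-\pi_l(s)\pi_{l+k}(s+k)\bigr)=O(1/N).
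\]
Here $\pi_j$ may be read as a polynomial in $j$, since for $l-k<0$ or $l+k>M$ the accompanying factor $\pi_l$ vanishes. Thus $\chi_b\cdot\nu=o(p)$.

We have $\bb_{a,s}'=a(\bb_{a-1,s-1}-\bb_{a-1,s})$. Using this formula for $a$ and for $a+1$, and summing by parts, we find
\begin{gather*}
(K_an^0)(i)-(K_an^0)(i+1)=\Phi(i/N)+O(1/N),\\
\Phi(z)=\frac a{a+1}\sum_s\bb_{a-1,s}(z)\,\bb_{a+1,s+1}(y).
\end{gather*}
The function $\Phi$ is nonnegative on $[0,1]$, and $\Phi(y)=\kappa_1$. By (\ref{boxes}),
\[
-\langle\nu^tK_an^0\rangle\geqslant\kappa_1\langle p_\ep\rangle-C\ep p-o(p).
\]

Finally, let $f$ be the indicator function of $|j-m|\leqslant\ep N$. For $1\leqslant k\leqslant a$, write
\[
A_k(\phi_{s,k})=\phi_{s,k}(m)\,A_k^f+A_k(e).
\]
Then $|e(j)|\leqslant C(|j-m|+1)/(\ep N)$. Take a partition of weight at most $p$, and sum $|j-m|+1$ over the $j$ with $n_j\neq n_{j+k}$. By (\ref{nu}) the result is $O(p)$. So the absolute row and column sums of the matrix of $A_k(e)$ on $H^p$ are $O(p/(\ep N))$. It follows that $\|A_k(e)\a\|=o(\sqrt p)$. Since $\sum_s\phi_{s,k}(m)^2=\kappa_k+o(1)$, Lemma \ref{kronig}(a) gives
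\[
Q_a\leqslant\kappa_1\langle p_\ep\rangle+o(p).
\]
Inserting the four estimates in (\ref{D}), we get $D_a\geqslant-C\ep p-o(p)$, and $\ep$ is arbitrary.

\smallskip
\noindent
(ii) {\em Suppose that $p/N^2$ has a positive limit.} Now it suffices to prove $D_a\geqslant-o(N^2)$. We replace $y$ by its limit, and give $S^2=\mathbb P^1(\C)$ total measure one. Let $R^2$ be the value of $\int_E\int_E|\langle z,z'\rangle|^{2a}$ for a cap $E$ of measure $y$. Then
\[
R^2=\sum_s\Bigl(\int_0^y\bb_{a,s}\Bigr)^2=\lim N^{-2}\langle S_a\rangle_1.
\]

For a hermitian operator $\xi$ on $\Sym^a\C^2$, let $T_\xi$ be the compression of $\xi\otimes1$ to $V$, and $Z_\xi=\wt T_\xi/N$. The matrix $T_\xi$ has bounded band width, and its $(j,j+k)$ entry is
\[
\sum_s\xi_{s,s+k}\sqrt{\bb_{a,s}(j/N)\,\bb_{a,s+k}(j/N)}+o(1).
\]
Taking traces of powers, we see that the distribution of its eigenvalues tends to that of the function $\langle\xi z^a,z^a\rangle$ on $S^2$. The largest eigenvalue of $\wt T_\xi$ is the sum of the $m$ largest eigenvalues of $T_\xi$. So the largest eigenvalue of $Z_\xi$ tends to
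\[
\max_{|E|=y}\int_E\langle\xi z^a,z^a\rangle\leqslant\|\xi\|\max_{|E|=y}\Bigl(\int_E\int_E|\langle z,z'\rangle|^{2a}\Bigr)^{1/2}=\|\xi\|\,R.
\]
Here $\|\xi\|$ is the Hilbert--Schmidt norm, and the last step is the rearrangement inequality.

Let $\xi_i$ be an orthonormal basis of the hermitian operators. Then $N^{-2}S_a=\sum_iZ_{\xi_i}^2+O(1/N)$. The $Z_{\xi_i}$ are uniformly bounded, and their commutators have norm $O(1/N)$. Along a subsequence, their joint moments in the state $\a$ therefore converge to those of a compactly supported probability measure on a Euclidean space. On its support every linear form of norm one is at most $R$, so the support lies in the ball of radius $R$. Hence $\limsup N^{-2}\langle S_a\rangle\leqslant R^2$.\eop

\section{Proof of the Main Theorem}
\label{proofsec}
Let $\a\in H^p$ be primitive and nonzero. We may assume that $p\geqslant1$. Put
\[
W_a=\frac{\g_a\g_b\,(\H_{2b}-\H_{2a})}{\g_M\log N}\qquad(a+b=M,\ 1\leqslant a<b).
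\]
By Propositions \ref{convex} and \ref{expand},
\begin{equation}
\label{total}
\b(\a)-\b(1)\geqslant\frac{\log N}{4N-2}\sum_aW_aD_a(\a).
\end{equation}
For fixed $a$ we have $W_a\to\g_a$ as $N\to\infty$. For all $a$,
\[
0<W_a\leqslant\frac C{\sqrt a}\cdot\frac{\log(N/a)}{\log N}.
\]
In particular $W_a\leqslant C/\sqrt a$ and $\sum_aW_a\leqslant C\sqrt N/\log N$.

Let $a_0$ be a positive integer. If $p\leqslant N/\log N$, Proposition \ref{small} gives
\[
\sum_{a>a_0}W_aD_a\geqslant-Cp\sum_{a>a_0}a^{-7/6}\geqslant-Cp\,a_0^{-1/6}.
\]
If $p>N/\log N$, Proposition \ref{large} gives
\[
\sum_{a>a_0}W_aD_a\geqslant-C\frac{\sqrt{pN}}{\log N}-Cp\,a_0^{-1/2}\geqslant-Cp\Bigl(\frac1{\sqrt{\log N}}+a_0^{-1/2}\Bigr).
\]
Choose $a_0$, depending only on $\delta$, so that in both cases this sum is at least $-\delta^2p/16$ for large $N$.

By Proposition \ref{fixed}, the terms with $2\leqslant a\leqslant a_0$ also sum to at least $-\delta^2p/16$ for large $N$. By (\ref{D1}) we have $D_1\geqslant\delta^2p$. Since $W_1\to\frac12$, the term $a=1$ is eventually at least $3\delta^2p/8$. Altogether
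\[
\sum_aW_aD_a\geqslant\frac{\delta^2p}4\qquad\text{for }N\geqslant N_0(\delta),
\]
and (\ref{mainineq}) follows from (\ref{total}).

If $\adeg(\wh L^{d+1})>0$, then $\b(\a)\geqslant\b(1)>0$ for all nonzero primitive $\a$, and Proposition \ref{crit} gives (HL) and (HI). Conversely, (HI) for $p=0$ says that $\adeg(\wh L^{d+1})>0$.\eop

\section{An Example}
\label{example}
We illustrate the formulas on $X=G(2,2)$, a quadric of dimension four. Up to scalars the primitive classes are $1$ and $\a=\Om_2-\Om_{11}$. In codimensions $0,1,2,3,4$ the operator $u$ acts by the scalars
\[
\tfrac73,\quad\tfrac73,\quad\tfrac32,\quad1,\quad0.
\]
Proposition \ref{hookprop} gives $\b_0(1)=\frac{43}{60}$ and $\b_0(\a)=\frac34$. In particular the height of $X$ for the standard metric is $\frac{43}6$.

In Proposition \ref{expand} only the term $(a,b)=(1,2)$ occurs, and $D_1(\a)=\frac43$ by (\ref{D1}). The right side is
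\[
\frac8{35}\cdot\frac3{16}\cdot\frac7{12}\cdot\frac43=\frac1{30},
\]
in agreement with $\frac34-\frac{43}{60}$. By Proposition \ref{convex}, $\b(\a)\geqslant\b(1)+\frac1{30}$ for every positive metric. So on this Grassmannian too, the conjectures hold exactly when the height is positive.

\medskip
\noindent
{\bf Remarks.} 1) Theorem \ref{mainthm} does not settle the conjectures for all Grassmannians. It says nothing when $N<N_0(\delta)$, so it omits the small cases and the very unbalanced ones. Our proof of Proposition \ref{fixed} uses compactness, and we have not computed a value of $N_0$.

\smallskip
\noindent
2) For any $m$ and $n$, the conjectures hold for all positive metrics of positive height if and only if the sum in Proposition \ref{expand} is nonnegative for every primitive $\a$. One direction follows from Propositions \ref{crit} and \ref{convex}. For the other, multiply the standard metric by a constant, which shifts all the numbers $\b(\a)$ by the same amount. For each pair $(m,n)$ this condition is the semidefiniteness of finitely many explicit rational matrices. We expect it to hold always, but we have not proved this.

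\end{document}
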